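# A Short Proof of the Presentation of the Partition Algebras

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Schur–Weyl duality pairs the symmetric group $S_n$, acting on $(\mathbb C^n)^{\otimes k}$, with the partition algebra $\mathbb CA_k(n)$ of Martin [Ma] and Jones [Jo2]. This algebra is defined by a rule for multiplying diagrams, and the diagrams form the partition monoid $A_k$. To construct representations it is more convenient to have generators and relations. These were found by Halverson and Ram [HR, Theorem 1.11].

This paper gives self-contained proofs of:

(a) the Halverson–Ram presentation of $A_k$, together with the classical presentations of the Temperley–Lieb monoid, the planar partition monoid and the symmetric group which make up the rest of their theorem;

(b) the corresponding presentation of $\mathbb CA_\ell(n)$, for integer and half-integer $\ell$ and every $n\in\mathbb C$.

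The statements are known, and what is new is the proof for $A_k$. The argument in [HR] factors diagrams through planar ones and carries out some of its steps on examples. East [Ea1] gave a complete proof, starting from a much larger presentation and reducing it by Tietze transformations. His shorter proof [Ea2] is the closest to ours. It first finds a presentation of the ideal $A_k\setminus S_k$, and it quotes presentations of two auxiliary semigroups, the non-invertible partial permutations and the equivalence relations under join. Kosuda [Ko] gave a proof by local moves on "crank form expressions", and he also treated half-integer $\ell$. The related presentation of the partition category was derived by Comes [Co] from that of two-dimensional cobordisms.

The proof below uses neither planar diagrams nor the ideal $A_k\setminus S_k$, and the only presentation it needs is that of $S_k$. It rests on one three-case identity, (1.8). Used once, this identity writes every word as a partial permutation between two equivalence relations. Used a second time, in an extremal argument, it makes that expression unique.

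Several ingredients are borrowed. The shape of the normal form comes from East's work. The stabilizer argument in Step 1 is used in the same way by Kudryavtseva and Mazorchuk [KM, §3]. The first half of Step 2 reproves a theorem of FitzGerald [Fi, Theorem 2], and the middle case of (1.8) is a form of relation (f1) of [HR]. The proofs of the classical presentations use the usual coset argument for Moore's presentation of $S_k$ [Mo], the descending runs of Jones [Jo1], and the shading construction (see [Jo2] and [HR, (1.5)]). Other proofs for the Temperley–Lieb monoid are in [BDP] and [Ea3].

## 1. The Partition Monoid

Let $k\in\mathbb Z_{>0}$. A *diagram* is a set partition of a top row of vertices $1,\dots,k$ together with a bottom row $1',\dots,k'$. To form $d_1\circ d_2$, glue the bottom row of $d_1$ to the top row of $d_2$, take connected components, and forget the middle row. With this product the diagrams form the *partition monoid* $A_k$.

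Let $P_k$ be the submonoid of diagrams that can be drawn between the two rows without crossings. Let $T_k\subseteq P_k$ be the submonoid of those whose blocks all have size two. Identify $w\in S_k$ with the diagram whose blocks are $\{w(j),j'\}$.

### *Presentation of the partition monoid*

For $1\le i\le k-1$ and $1\le j\le k$, define diagrams by the following blocks, all other blocks being of the form $\{m,m'\}$:

$$
\begin{aligned}
s_i&:\ \{i,(i+1)'\},\ \{i+1,i'\}, &\qquad e_i&:\ \{i,i+1\},\ \{i',(i+1)'\},\\
p_j&:\ \{j\},\ \{j'\}, & p_{i+\frac12}&:\ \{i,i+1,i',(i+1)'\}.
\end{aligned}\tag{1.1}
$$

Greek subscripts range over $1,\frac32,2,\dots,k$, and each relation below is imposed whenever all of its letters are defined. (The list of generators in [HR] also contains $p_{1/2}$. No diagram is assigned to that symbol, and it should be omitted.)

**Theorem 1.2.**

(a) *$T_k$ has a presentation with generators $e_1,\dots,e_{k-1}$ and relations*
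$$e_i^2=e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\ \ (|i-j|>1).$$

(b) *$P_k$ has a presentation with generators $p_1,p_{\frac32},\dots,p_k$ and relations*
$$p_\alpha^2=p_\alpha,\qquad p_\alpha p_{\alpha\pm\frac12}p_\alpha=p_\alpha,\qquad p_\alpha p_\beta=p_\beta p_\alpha\ \ (|\alpha-\beta|>\tfrac12).$$

(c) *$S_k$ has a presentation with generators $s_1,\dots,s_{k-1}$ and relations*
$$s_i^2=1,\qquad s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\qquad s_is_j=s_js_i\ \ (|i-j|>1).$$

(d) *$A_k$ has a presentation with the generators and relations of* (b) *and* (c) *and the further relations*
$$s_ip_ip_{i+1}=p_ip_{i+1}s_i=p_ip_{i+1},\qquad s_ip_{i+\frac12}=p_{i+\frac12}s_i=p_{i+\frac12},\qquad s_ip_is_i=p_{i+1},$$
$$s_is_{i+1}p_{i+\frac12}s_{i+1}s_i=p_{i+\frac32},\qquad s_ip_\alpha=p_\alpha s_i\ \ (\alpha\ne i-\tfrac12,\,i,\,i+\tfrac12,\,i+1,\,i+\tfrac32).$$

Stacking the diagrams (1.1) shows that they satisfy all of these relations. The classical parts (a)–(c) are proved at the end of this section, independently of (d). Only (c) is used in the proof of (d).

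*Proof of* (d). Let $M$ be the monoid with this presentation. We must show that the homomorphism $M\to A_k$, which sends an element to its diagram, is bijective.

By (c), the $s_i$ generate a copy of $S_k$ in $M$. Write $s_{ij}$ for the transposition of $i$ and $j$. Reversing words respects the relations, so it defines an anti-automorphism of $M$, which turns diagrams upside down.

*Step 1. The relations hold for arbitrary strands.*

The stabilizer of $1$ in $S_k$ is generated by $s_2,\dots,s_{k-1}$, which commute with $p_1$. So $wp_1w^{-1}$ depends only on $i=w(1)$, and the choice $w=s_{i-1}\cdots s_1$ shows that it equals $p_i$.

Likewise, the stabilizer of $\{1,2\}$ is generated by $s_1,s_3,\dots,s_{k-1}$, which commute with $p_{\frac32}$. So for $i\neq j$ we may define
$$b_{ij}=b_{ji}=wp_{\frac32}w^{-1},\qquad\text{where } w\{1,2\}=\{i,j\}.$$
Since $s_is_{i+1}$ carries $\{i,i+1\}$ to $\{i+1,i+2\}$, the fourth relation in (d) gives $b_{i,i+1}=p_{i+\frac12}$ by induction. By construction,
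$$wp_iw^{-1}=p_{w(i)},\qquad wb_{ij}w^{-1}=b_{w(i)w(j)},\qquad\text{for } w\in S_k.\tag{1.3}$$
Conjugating the defining relations now gives

$$p_ip_j=p_jp_i,\qquad b_{ij}b_{lm}=b_{lm}b_{ij},\qquad p_lb_{ij}=b_{ij}p_l\ \ (l\ne i,j),\tag{1.4}$$

$$b_{ij}^2=s_{ij}b_{ij}=b_{ij}s_{ij}=b_{ij},\qquad p_ip_js_{ij}=p_ip_j,\tag{1.5}$$

$$p_jb_{ij}p_j=p_j,\qquad b_{ij}p_jb_{ij}=b_{ij}.\tag{1.6}$$

Indeed, (1.4) comes from the commutation of $p_1$ with $p_2$ and of $p_{\frac32}$ with $p_{\frac52}$, $p_{\frac72}$ and $p_3$. Relations (1.5) and (1.6) come from the case $j=1$, $i=2$.

*Step 2. The elements $b_\pi$ and the set $R$.*

For a set partition $\pi$ of $\{1,\dots,k\}$, let $b_\pi$ be the product of the $b_{ij}$ over all pairs lying in a common block. Its diagram has blocks $B\cup B'$ for $B\in\pi$. If $i,j,l$ are distinct, then
$$b_{ij}b_{il}=b_{ij}s_{ij}b_{jl}s_{ij}=b_{jl}b_{ij}s_{ij}=b_{ij}b_{jl},\qquad\text{and so}\qquad b_{ij}b_{jl}=b_{ij}b_{jl}b_{il}.\tag{1.7}$$
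The $b_{ij}$ are commuting idempotents. Hence *the product of the $b_{ij}$ over the edges of any graph is $b_\pi$, where $\pi$ is the partition into connected components.* In particular, the $b_\pi$ form a submonoid.

For $I\subseteq\{1,\dots,k\}$ put $p_I=\prod_{i\in I}p_i$, and let
$$R=\{p_Iw\mid I\subseteq\{1,\dots,k\},\ w\in S_k\}.$$
This set is stable under reversal and under left multiplication by $S_k$ and by $p_1,\dots,p_k$. The diagram of $p_Iw$ has an *edge* $\{i,w^{-1}(i)'\}$ for each $i\notin I$, and its other blocks are singletons. Every partial matching between the two rows arises in this way.

*An element of $R$ is determined by its edges.* For if $p_Iw$ and $p_Jv$ have the same edges, then $I=J$ and $wv^{-1}$ fixes every point outside $I$. Thus $wv^{-1}$ is a product of transpositions of elements of $I$, and (1.5) gives $p_Iwv^{-1}=p_I$.

*Step 3. If $r=p_Iw\in R$ and $i\ne j$, then*
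$$
p_jb_{ij}\,r=\begin{cases}
r,&\text{if } j\in I,\\
s_{ij}\,r,&\text{if } j\notin I,\ i\in I,\\
p_j\,r\;b_{w^{-1}(i)w^{-1}(j)},&\text{if } i,j\notin I.
\end{cases}\tag{1.8}
$$

The first case follows from $p_jb_{ij}p_j=p_j$. The second follows from
$$p_jb_{ij}p_i=p_js_{ij}b_{ij}p_i=s_{ij}p_ib_{ij}p_i=s_{ij}p_i.$$
In the third case $b_{ij}$ commutes with $p_I$, and (1.3) moves it past $w$.

*Step 4. Every element of $M$ has the form $b_\pi\,r\,b_\rho$ with $r\in R$.*

The set of these products contains $1$. By (1.3) and Step 2 it is stable under left multiplication by $S_k$ and by the $b_{ij}$. It remains to multiply by $p_j$.

Let $\sigma$ be obtained from $\pi$ by making $j$ a singleton. Then $b_\sigma$ commutes with $p_j$, and $b_\pi$ is either $b_\sigma$ or $b_\sigma b_{ij}$ for some $i$. So $p_jb_\pi rb_\rho$ is either
$$b_\sigma\,(p_jr)\,b_\rho\qquad\text{or}\qquad b_\sigma\,(p_jb_{ij}r)\,b_\rho.$$
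The first has the required form, and so does the second, by (1.8).

*Step 5. Call a triple $(\pi,r,\rho)$ standard if, for every edge $\{i,j'\}$ of $r$, the number $i$ is least in its block of $\pi$ and $j$ is least in its block of $\rho$. Every $x\in M$ equals $b_\pi rb_\rho$ for some standard triple.*

Among all expressions $x=b_\pi rb_\rho$, choose one for which the sum of $i+j$ over the edges $\{i,j'\}$ of $r$ is smallest. Suppose that an edge has top end $j$, and that some $i<j$ lies in the same block of $\pi$. Since $b_\pi=b_\pi b_{ij}$, relation (1.6) gives $b_\pi=b_\pi p_jb_{ij}$. Therefore
$$x=b_\pi\,(p_jb_{ij}r)\,b_\rho,$$
and we are in the second or third case of (1.8). In the second case $r$ is replaced by $s_{ij}r$, which moves the top end of the edge from $j$ to $i$. In the third case $r$ is replaced by $p_jr$, which deletes the edge, and the extra factor is multiplied into $b_\rho$. Either way the sum decreases, a contradiction. Reversal gives the same conclusion for the bottom ends.

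*Completion of the proof.* The diagram of $b_\pi rb_\rho$ is obtained by drawing $\pi$ on the top row and $\rho$ on the bottom row and adding the edges of $r$. For a standard triple, each block of $\pi$ or $\rho$ meets at most one edge. Consequently every $d\in A_k$ comes from exactly one standard triple: $\pi$ and $\rho$ are the restrictions of $d$ to the two rows, and $r$ has the edge $\{\min B,(\min C)'\}$ for each block $B\cup C'$ of $d$ that meets both rows. By Step 5, exactly one element of $M$ has diagram $d$. ∎

For example, the standard expression for $\{\{1,3,2'\},\{2\},\{4,3',4'\},\{1'\}\}\in A_4$ is $b_{13}\,(p_2p_3s_1s_3)\,b_{34}$.

### *The classical presentations*

*Proof of* (c). Let $G$ be the group with this presentation, and let $G'$ be the subgroup generated by $s_1,\dots,s_{k-2}$. Put $g_i=s_{k-1}s_{k-2}\cdots s_i$ for $1\le i\le k$, so that $g_k=1$. The relations give
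$$g_is_j=s_jg_i,\quad g_{i-1},\quad g_{i+1},\quad s_{j-1}g_i,$$
according as $j<i-1$, $j=i-1$, $j=i$ or $j>i$. Hence $G=\bigcup_iG'g_i$, and $|G|\le k!$ by induction. Since $G$ maps onto $S_k$, the two are isomorphic. ∎

*Proof of* (a). We use induction on $k$, the case $k=1$ being trivial. Let $N$ be the monoid with this presentation, and let $N'$ be the submonoid generated by $e_1,\dots,e_{k-2}$. By induction, $N'$ maps bijectively onto $T_{k-1}\subseteq T_k$. Put $c_i=e_{k-1}e_{k-2}\cdots e_i$ for $1\le i\le k$, so that $c_k=1$. The relations give
$$c_ie_j=e_jc_i,\quad c_{i-1},\quad c_i,\quad (e_{j-2}\cdots e_i)\,c_j,$$
according as $j<i-1$, $j=i-1$, $j=i$ or $j>i$, the product in parentheses being empty when $j=i+1$. Hence $N=\bigcup_iN'c_i$. They also give
$$e_{j-2}\,c_i=(e_{j-2}\cdots e_i)\,c_j,\qquad\text{for } i+2\le j\le k.\tag{1.9}$$

Rename the top vertex $k$ as $(k+1)'$, so that $1',\dots,(k+1)'$ are consecutive on the boundary. Call a block $\{i',(i+1)'\}$ a *cup at $i$*. For $t\in T_{k-1}$, the diagram $t\circ c_i$ is obtained from $t$ by relabelling $m'$ as $(m+2)'$ for $i\le m\le k-1$ and inserting a cup at $i$. Thus $t\mapsto t\circ c_i$ is a bijection from $T_{k-1}$ onto the set of diagrams in $T_k$ with a cup at $i$.

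In any diagram in $T_k$, two of the $k+1$ primed vertices are joined, and an innermost such pair is a cup. So $N\to T_k$ is surjective.

Now write $x\in N$ as $yc_i$, with $y\in N'$ and $i$ as large as possible. Suppose that the diagram of $x$ has a cup at some $j>i$. Then $j\ge i+2$, and the diagram of $y$ has the block $\{(j-2)',(j-1)'\}$. So $y$ and $ye_{j-2}$ have the same diagram, and they are equal by induction. By (1.9), $x\in N'c_j$, contrary to the choice of $i$.

Therefore $i$ is the position of the last cup of $x$. The diagram of $x$ thus determines $i$, then the diagram of $y$, and then $y$ itself. So $N\to T_k$ is injective. ∎

*Proof of* (b). The strands of a diagram in $T_{2k}$ cut the rectangle into regions. Shade these alternately, leaving the leftmost region white. The shaded boundary segments are those between the vertices $2i-1$ and $2i$ of each row. Grouping these segments by region gives a diagram in $P_k$. The inverse construction replaces each block by the boundary of a thin neighbourhood of it.

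Stacking glues shaded regions along shaded segments, so this bijection $T_{2k}\to P_k$ is an isomorphism of monoids. It sends $e_{2\alpha-1}$ to $p_\alpha$, and it turns (a) into (b). ∎

## 2. Partition Algebras

Let $A_{k+\frac12}$ be the submonoid of $A_{k+1}$ in which $k+1$ and $(k+1)'$ share a block. For $\ell\in\{k,k+\frac12\}$ and $n\in\mathbb C$, the *partition algebra* $\mathbb CA_\ell(n)$ has basis $A_\ell$. Its product is $d_1d_2=n^m(d_1\circ d_2)$, where $m$ is the number of components lying entirely in the middle row.

**Theorem 2.1.** *Let $k\in\mathbb Z_{>0}$ and $n\in\mathbb C$.*

(a) *The algebra $\mathbb CA_k(n)$ has the presentation in Theorem 1.2(d), except that $p_j^2=np_j$ for integer $j$.*

(b) *The algebra $\mathbb CA_{k+\frac12}(n)$ has a presentation with generators $s_1,\dots,s_{k-1}$ and $p_1,p_{\frac32},\dots,p_{k+\frac12}$. The relations are those of $\mathbb CA_{k+1}(n)$ which involve only these generators, together with, if $k\ge2$,*
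$$p_{k+\frac12}\,s_{k-1}\,p_{k+\frac12}=p_{k-\frac12}\,p_{k+\frac12}.\tag{2.2}$$

*Proof.* In both parts the diagrams satisfy the relations.

(a) The proof of Theorem 1.2(d) used $p_j^2=p_j$ only in Step 4, to see that $p_jr\in R$ when $r=p_Iw$ and $j\in I$. In that case we now have $p_jr=nr$. So Steps 1–5 show that the algebra with this presentation is spanned by the products $b_\pi rb_\rho$ of standard triples.

Such a product cuts each strand at most once, so no closed component is formed, and it maps to its diagram with coefficient $1$. The standard products therefore form a spanning set that maps bijectively onto a basis, and the map is an isomorphism.

(b) Write $0$ for the index $k+1$ and regard it as the smallest index. It is fixed by $S_k$ and never belongs to a set $I$. The element $p_{k+\frac12}$ commutes with $s_1,\dots,s_{k-2}$, so we may define
$$b_{0i}=b_{i0}=wp_{k+\frac12}w^{-1},\qquad\text{where } w\in S_k,\ w(k)=i.$$
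As in Step 1, conjugation gives every instance of (1.3)–(1.6) that does not mention $p_0$ or $s_{0i}$, apart from the commutation of $b_{0i}$ with $b_{0j}$.

Let $i,j\ne0$ be distinct. The computation in (1.7) gives $b_{ij}b_{0i}=b_{ij}b_{0j}$. Multiplying (2.2) on the right by $s_{k-1}$ and conjugating gives $b_{0i}b_{0j}=b_{ij}b_{0i}$. Hence
$$b_{0i}b_{0j}=b_{ij}b_{0i}=b_{ij}b_{0j}=b_{0j}b_{0i}.$$
This supplies the missing commutation, and also (1.7) for triples containing $0$.

Steps 2–5 now apply to set partitions of $\{0,1,\dots,k\}$. They use (1.8) only with $j\ne0$, and its second case only with $i\neq0$. Every $r\in R$ has the edge $\{0,0'\}$, so the standard triples correspond to the diagrams in $A_{k+\frac12}$. The proof ends as in (a). ∎

The same proof works over any commutative ring, with any element of the ring as parameter.
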